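# On the non-uniqueness of weak solutions to the kinetic equation of wave turbulence for the cubic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radial solutions of the wave kinetic equation for the cubic Schrödinger equation can form a condensate in finite time. Escobedo and Velázquez constructed global measure-valued solutions that include the condensate, and left their uniqueness open. In this paper, we show that uniqueness fails. A condensate together with a single spectral line launches a continuum of weak solutions, all conserving mass and energy. Moreover, no choice of weak solutions depends continuously on the initial data.

## 1 Introduction

Weak turbulence theory describes a field of weakly interacting waves by a kinetic equation for its spectrum. For the cubic Schrödinger equation in three dimensions, this equation is (cf. [5])

$$\partial_tf_1=\iiint\delta(k_1+k_2-k_3-k_4)\,\delta(\omega_1+\omega_2-\omega_3-\omega_4)\big[f_3f_4(f_1+f_2)-f_1f_2(f_3+f_4)\big]\,dk_2dk_3dk_4,\tag{1.1}$$

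where $f_j=f(t,k_j)$ and $\omega_j=|k_j|^2$. For radial spectra, the integral over the resonant manifold is explicit (cf. [7, 15]). Set $g=\sqrt\omega f\,d\omega$. After a change of the time unit, (1.1) becomes

$$\frac{d}{dt}\int\varphi\,dg=\iiint\frac{\Phi}{\sqrt{\omega_1\omega_2\omega_3}}\big[\varphi(\omega_3)+\varphi(\omega_4)-\varphi(\omega_1)-\varphi(\omega_2)\big]\,dg(\omega_1)dg(\omega_2)dg(\omega_3),\tag{1.2}$$

with $\omega_4=\omega_1+\omega_2-\omega_3$ and $\Phi=\min\{\sqrt{\omega_1},\sqrt{\omega_2},\sqrt{\omega_3},\sqrt{(\omega_4)_+}\}$. The integrand is extended by continuity to $[0,\infty)^3$, so $g$ may have an atom at the origin. This atom is the *condensate*.

A *weak solution* is a narrowly continuous curve $(g_t)_{t\ge0}$ of finite nonnegative measures on $[0,\infty)$ that satisfies (1.2) for all $\varphi\in C_b^2([0,\infty))$. Narrow convergence means convergence against bounded continuous functions. For finite mass, this is the notion of weak solution with interacting condensate of Escobedo and Velázquez [7].

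Equation (1.1) is locally well-posed in weighted spaces of functions [8], and Deng and Hani [3] derived it from the Schrödinger equation for as long as its solution stays regular. Stability results for its singular stationary spectra are found in [2, 6, 16]. Regular solutions may blow up, however, and weak solutions were introduced in [7] to continue the evolution. They exist globally, but their uniqueness was left open. Weak solutions carried by an arithmetic progression are studied in [7] and by Dolce and Grande [4]. The memoir [7] also considers a second formulation, in which the condensate does not interact. All our solutions satisfy the single formulation (1.2). To our knowledge, non-uniqueness within it has not been shown before.

Section 3 follows the work of Nguyen and Tran [13] on capillary waves. They use radial symmetry to bound integrals over resonant surfaces by weighted $L^1$ norms, and then solve the kinetic equation as an ordinary differential equation in those norms. Away from the condensate this principle gives uniqueness, as in [13]. In the presence of a condensate, (1.2) contains a three-wave operator, and we use the radial kernel to bound weighted $L^1$ norms from *below*, one frequency scale at a time.

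Two related equations will also be treated. The first is the Boltzmann–Nordheim equation for bosons, in which $\varepsilon(f_3f_4-f_1f_2)$ is added to the bracket in (1.1). Its weak form is (1.2) with the following term added on the right:

$$\varepsilon\mathcal R[\varphi]=\frac\varepsilon2\iint\int_0^{\omega_1+\omega_2}\frac{\Phi}{\sqrt{\omega_1\omega_2}}\big[\varphi(\omega_3)+\varphi(\omega_4)-\varphi(\omega_1)-\varphi(\omega_2)\big]\,d\omega_3\,dg(\omega_1)dg(\omega_2).\tag{1.3}$$

Lu [11] proved that every datum of finite mass and energy has a global weak solution conserving both. The second is the equation of Kierkels and Velázquez [9] for waves on a large condensate,

$$\frac d{dt}\int\varphi\,dg=\frac12\iint\frac{\varphi(y+z)+\varphi(|y-z|)-2\varphi(\max\{y,z\})}{\sqrt{yz}}\,dg(y)dg(z).\tag{1.4}$$

### 1.1 Main result

Let $\mathbb N_0=\{0,1,2,\dots\}$. Our main result decides the uniqueness question for all data on a lattice.

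**Theorem 1.1.** *Let $h>0$, and let $g_{in}$ be a finite nonnegative measure carried by $h\mathbb N_0$.*

*(i) If $g_{in}(\{0\})=0$, or if $g_{in}$ is a multiple of $\delta_0$, then (1.2) has exactly one weak solution with datum $g_{in}$.*

*(ii) In all other cases, there is a family $(g^s)_{s\in[0,\infty]}$ of weak solutions with datum $g_{in}$ such that $g^s_t$ is carried by $h\mathbb N_0$ if and only if $t\le s$. They all conserve mass and energy. For each finite $s$, there is $c>0$ such that*

$$\int\sin^2(\pi\omega/h)\,dg^s_t\ge c\,(t-s)^{13},\qquad s\le t\le s+c.\tag{1.5}$$

In particular, uniqueness fails for $g_{in}=a\delta_0+b\delta_1$, for all $a,b>0$. Neither continuity nor approximation by smooth data restores it.

**Corollary 1.1.** *The data with a continuum of weak solutions are narrowly dense among finite nonnegative measures. Moreover, for $g_{in}$ as in Theorem 1.1(ii), the following hold.*

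*(a) However one assigns a weak solution to each datum, the resulting time-$t$ map is narrowly discontinuous at $g_{in}$, for every $t>0$.*

*(b) Both $g^0$ and $g^\infty$ can be taken to be limits of weak solutions with data in $C_c^\infty((0,\infty))$.*

The next result shows that the solutions leaving the lattice are the ones produced by vanishing quantum corrections.

**Theorem 1.2.** *Let $g_{in}$ be as in Theorem 1.1(ii), with finite energy. For $0<\varepsilon\le1$, let $g^{(\varepsilon)}$ be any weak solution of the Boltzmann–Nordheim equation with this datum that conserves mass and energy. Along any sequence $\varepsilon\to0$, a subsequence converges to a weak solution of (1.2). Every such limit satisfies (1.5) with $s=0$, and is not carried by $h\mathbb N_0$ at any $t>0$.*

**Theorem 1.3.** *The conclusion of Theorem 1.1(ii) holds for (1.4), for every finite nonnegative measure on $h\mathbb N_0$ that is not a multiple of $\delta_0$.*

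**Remark 1.1.** Our data are atomic. We do not decide whether a solution issued from a bounded function has a unique continuation after blow-up, nor whether solutions of the Boltzmann–Nordheim equation are unique at fixed $\varepsilon$.

Let us describe the mechanism informally. Take a condensate and a line at frequency $p$. Let $a$ be the mass at a small frequency $y$, and $b$ the mass at the sidebands $p\pm y$. Low waves scatter the line into the sidebands, and the sidebands beat against the line to create low waves. This gives $\dot b\sim y^{-1/2}a$ and $\dot a\sim b$, hence growth at the rate $y^{-1/4}$. The corresponding times are summable over dyadic scales. A perturbation at an arbitrarily small scale should therefore reach scale one in bounded time. This is the picture of finite predictability due to Lorenz [10]. Other examples of non-uniqueness by unbounded amplification are given in [1, 14].

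There are three difficulties in turning this into a proof. The growth at each scale saturates at an amplitude that vanishes with the scale. The line itself may broaden and move. Finally, collisions among low frequencies have unbounded rates. We handle the first by an induction on scales, the second by measuring distances between *pairs* of waves in the line, and the third by convexity.

The paper is organized as follows.

- Section 2 collects the properties of the radial kernel and the conservation laws.
- Section 3 proves existence, and uniqueness away from the condensate.
- Section 4 contains the growth estimate.
- Theorem 1.1 and its corollary are proved in Section 5, and Theorems 1.2 and 1.3 in Section 6.

If $g_t$ solves any of the three equations, then a dilation of the frequency and a rescaling of time (and of $\varepsilon$) give another solution. We therefore take $h=1$ from now on.

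## 2 Conservation laws and the collision kernel

### 2.1 The radial kernel

We use the symmetrized form of (1.2) from [7]. Write $\Delta_r\varphi(z)=\varphi(z+r)+\varphi(z-r)-2\varphi(z)$. For $0\le x\le y\le z$ with $y>0$, put $w=x+y-z$ and

$$K_\varphi(x,y,z)=\frac1{\sqrt{yz}}\Big\{\Delta_{y-x}\varphi(z)+\mathbf 1_{w>0}\sqrt{\frac wx}\,\big[\varphi(z)+\varphi(w)-\varphi(x)-\varphi(y)\big]\Big\}.\tag{2.1}$$

Set $K_\varphi=0$ if $y=0$. In (1.2), the choices $\omega_3=x$ and $\omega_3=y$ both have $\Phi=\sqrt x$, and they add up to the first term of (2.1). The choice $\omega_3=z$ has $\Phi=\sqrt{w_+}$ and gives the second. Hence (1.2) reads

$$\frac d{dt}\int\varphi\,dg_t=\int K_\varphi\,d\mu_t,\qquad d\mu_t=\kappa\,\mathbf 1_{x\le y\le z}\,dg_t(x)dg_t(y)dg_t(z).\tag{2.2}$$

Here $\kappa=2$, $1$ or $\frac13$, according as $x,y,z$ take three, two or one distinct values. Note that $w>0$ implies

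$$w\le x,\qquad z-y<x,\qquad z-x<y,\qquad z<2y.$$

All the points at which $\varphi$ is evaluated in (2.1) lie in $I=[(z-2y)_+,\,z+y]$.

**Lemma 2.1.** *Let $\varphi\in C_b^2$.*

*(i) $K_\varphi$ is continuous, $|K_\varphi|\le4\|\varphi'\|_\infty$, and $|K_\varphi|\le2y\sup_I|\varphi''|$.*

*(ii) If $\varphi$ is convex on $I$, then $K_\varphi\ge0$.*

*(iii) If $\varphi\ge0$, then*

$$\sqrt{yz}\,K_\varphi\ge\varphi(z+y-x)+\varphi(z-y+x)-2\varphi(z)-\mathbf 1_{w>0}\big(\varphi(x)+\varphi(y)\big).$$

**Proof.** When $w>0$, the square bracket in (2.1) equals

$$\int_0^{z-x}\!\!\int_0^{z-y}\varphi''(w+u+u')\,du'du.$$

It is thus bounded by $xy\sup_I|\varphi''|$, and also by $2x\|\varphi'\|_\infty$. Likewise, $|\Delta_{y-x}\varphi(z)|$ is bounded by $y^2\sup_I|\varphi''|$ and by $2y\|\varphi'\|_\infty$. Since $\sqrt{yz}\ge y$, the bounds in (i) follow. They also give continuity where $x$ or $y$ vanishes, and continuity elsewhere is clear. Both terms of (2.1) are nonnegative for convex $\varphi$, which is (ii). Part (iii) follows from $w\le x$. ∎

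### 2.2 Mass and energy identities

Parts (i) and (ii) of the next lemma are known from [7]. We include the short proofs.

**Lemma 2.2.** *(i) Every weak solution conserves the mass $\int dg_t$ and the energy $\int\omega\,dg_t\in[0,\infty]$.*

*(ii) The condensate $g_t(\{0\})$ is nondecreasing in $t$.*

*(iii) If the data of a sequence of weak solutions converge narrowly, then a subsequence converges narrowly, locally uniformly in time, to a weak solution.*

**Proof.** Taking $\varphi=1$ gives conservation of mass. Next take $\varphi=R\zeta(\omega/R)$, where $\zeta\in C_b^2$ is concave and $\zeta(u)=u$ on $[0,1]$. Then $|K_\varphi|\le4$ and $K_\varphi\to0$ pointwise as $R\to\infty$. This gives conservation of energy.

For (ii), take the convex function $e^{-\omega/\eta}$ and let $\eta\to0$.

For (iii), if the mass is at most $M$, Lemma 2.1 gives

$$\Big|\frac d{dt}\int\varphi\,dg_t\Big|\le2M^3\|\varphi'\|_\infty.\tag{2.3}$$

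This yields equicontinuity in the bounded Lipschitz metric. Applied to a function that vanishes on $[0,R]$ and equals one on $[2R,\infty)$, it also yields tightness on bounded time intervals. The Arzelà–Ascoli theorem gives a convergent subsequence. We can pass to the limit in the time-integrated equation because the symmetric extension of $K_\varphi$ is bounded and continuous. ∎

We measure the distance from the lattice by

$$\Sigma(t)=\int\sigma\,dg_t,\qquad\sigma(\omega)=\sin^2(\pi\omega).$$

A solution that has left the lattice cannot return to it.

**Lemma 2.3.** *For a weak solution of mass at most $M$, we have $\Sigma'\ge-CM^2\Sigma$ with an absolute constant $C$.*

**Proof.** We have $\Delta_r\sigma(z)=2(1-2\sigma(z))\sigma(r)$ and $\sigma(y-x)\le\pi y\le\pi\sqrt{yz}$. So the first term of $K_\sigma$ is at least $-4\pi\sigma(z)$.

If $w>0$ and $y\le\frac18$, the points $w,x,y,z$ lie in $[0,\frac14]$, where $\sigma$ is convex, and the second term is nonnegative. If $y>\frac18$, it is at least $-8(\sigma(x)+\sigma(y))$. Integrating against $\mu_t$ proves the lemma. ∎

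## 3 Weighted $L^1$ estimates

This section follows the scheme of [13]. The weight $\omega^{-1/2}$ plays a similar role in Lu's work [12] on the Boltzmann–Nordheim equation. For a signed measure on $(0,\infty)$, set

$$\|g\|=\int(1+\omega^{-1/2})\,d|g|.$$

**Proposition 3.1.** *Let $\Gamma=(\alpha+\beta\mathbb Z)\cap(0,\infty)$, with $\alpha\in\mathbb R$ and $\beta>0$. A finite nonnegative measure carried by $\Gamma$ is the datum of exactly one weak solution, and this solution is carried by $\Gamma$ for all times. Moreover, every finite nonnegative measure on $[0,\infty)$ is the datum of at least one weak solution.*

### 3.1 Estimate of the collision operator

For measures on $(0,\infty)$, the right side of (1.2) equals $\int\varphi\,dQ[g]$, where

$$Q[g]=\iiint\frac{\Phi}{\sqrt{\omega_1\omega_2\omega_3}}\,(\delta_{\omega_3}+\delta_{\omega_4}-\delta_{\omega_1}-\delta_{\omega_2})\,dg(\omega_1)dg(\omega_2)dg(\omega_3).$$

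**Lemma 3.1.** *If $\|g\|,\|\tilde g\|\le R$, then $\|Q[g]-Q[\tilde g]\|\le12R^2\|g-\tilde g\|$. If also $g\ge0$, then $Q[g]+2R^2g\ge0$.*

**Proof.** Where $\Phi>0$, we have $\Phi\,(1+\omega_j^{-1/2})\le1+\sqrt{\omega_1}$ for $j=1,\dots,4$. Thus $Q$ comes from a trilinear map of norm at most $4$. The bound $\Phi\le\sqrt{\omega_j}$ shows that each of the two loss terms is at most $R^2g$. ∎

### 3.2 Propagation of the negative moment

**Lemma 3.2.** *If a weak solution satisfies $g_0(\{0\})=0$ and $\|g_0\|<\infty$, then $g_t(\{0\})=0$ and $\|g_t\|\le2\|g_0\|$ for $t\le c\|g_0\|^{-2}$, with an absolute constant $c>0$.*

**Proof.** Let $\varphi=(\omega+\eta)^{-1/2}$ with $\eta>0$. We claim that $K_\varphi\le C\varphi(x)\varphi(y)\varphi(z)$, uniformly in $\eta$.

Suppose $y\ge\eta$. Then $(yz)^{-1/2}\le2\varphi(y)\varphi(z)$. Since $\varphi$ decreases and $\sqrt\omega\,\varphi$ increases, each of the four positive terms in the braces of (2.1) is at most $\varphi(x)$.

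Suppose $y<\eta$. Then $\omega+\eta\ge(z+\eta)/3$ on $I$, and Lemma 2.1(i) gives

$$K_\varphi\le C\eta(z+\eta)^{-5/2}\le C\eta^{-1}\varphi(z)\le C\varphi(x)\varphi(y)\varphi(z).$$

Hence $Y=\int\varphi\,dg_t$ satisfies $Y'\le CY^3$. It remains to integrate, let $\eta\to0$, and use conservation of mass. ∎

**Proof of Proposition 3.1.** If $\omega_1,\omega_2,\omega_3\in\Gamma$ and $\Phi>0$, then $\omega_4\in\Gamma$. So $Q$ acts on the Banach space of measures on $\Gamma$ with finite norm. By Lemma 3.1, Picard iteration for

$$g'+2R^2g=Q[g]+2R^2g$$

gives a local nonnegative solution. Since $\inf\Gamma>0$, its norm is bounded by a fixed multiple of its conserved mass. It is therefore global, with bounded norm.

Let $\tilde g$ be another weak solution with the same datum. By Lemma 3.2, on an initial time interval it has no condensate and has bounded norm. Taking the supremum over test functions in (1.2) and using Lemma 3.1, we get

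$$\|g_t-\tilde g_t\|\le C\int_0^t\|g_s-\tilde g_s\|\,ds.$$

So the two solutions agree on this interval. Its length depends only on $\sup_t\|g_t\|$, and the argument can be repeated.

Finally, every finite nonnegative measure is a narrow limit of measures carried by $\{\beta,2\beta,\dots\}$, as $\beta\to0$. Lemma 2.2(iii) gives the last assertion. ∎

## 4 Growth estimates at small frequencies

Fix an integer $p\ge1$ and numbers $0<m\le1\le M$. In this section, $g$ is any weak solution such that

$$g_0([0,\infty))\le M,\qquad g_0(\{0\})\ge2m,\qquad g_0(\{p\})\ge2m.\tag{4.1}$$

The positive constants $c,C$ depend only on $p,m,M$. A *scale* is a number of the form $2^{-j}$, $j\in\mathbb N_0$.

**Proposition 4.1.** *There are constants $c,C,t_*>0$ with the following property. If (4.1) holds and $g_0([\lambda,2\lambda])\ge\lambda$ for some scale $\lambda$, then*

$$\Sigma(t)\ge c\,t^{13}\qquad\text{for }C\lambda^{3/13}\le t\le t_*.$$

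The point is that the lower bound does not depend on $\lambda$.

### 4.1 Excited scales

Fix a scale $\rho\le\min\{\frac1{32},\frac{m^2}4\}$, and let $J=[p-\rho,p+\rho]$. Apply (2.3) to a bump function supported in $J$, and use Lemma 2.2(ii). This gives $T_0>0$, depending only on $p,m,M$, such that

$$g_t(\{0\})\ge m,\qquad g_t(J)\ge m,\qquad0\le t\le T_0.\tag{4.2}$$

Fix a smooth function $0\le\chi\le1$, supported in $[p-\frac14,p+\frac14]$ and equal to one on $[p-\frac18,p+\frac18]$. Let $\nu_t$ be the image of the measure $\chi(z)\chi(z')\,dg_t(z)dg_t(z')$ under the map $(z,z')\mapsto|z-z'|$. It records the distances between waves in the line.

We call a scale $\ell\le\rho$ *excited at time $t$* if

$$(g_t+\nu_t)([\ell,2\ell])\ge\ell.$$

On the support of $\chi\otimes\chi$ we have $|z-z'|^2\le\sigma(z)+\sigma(z')$, and on $[0,2\rho]$ we have $\omega^2\le\sigma(\omega)$. Therefore

$$\Sigma(t)\ge c\,\ell^3\quad\text{if }\ell\text{ is excited at time }t.\tag{4.3}$$

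**Lemma 4.1.** *Let $\ell\le\rho/4$ be a scale and $t\le T_0$. Suppose that no scale in $[\ell,\rho]$ is excited at time $t$. Let $D=\{(z,z')\in J^2:|z-z'|\le\ell\}$. Then*

$$(g_t+\nu_t)([\ell,8\ell])\le7\ell,\qquad\int_{y\ge\ell}y^{-1/2}dg_t(y)\le C,\qquad(g_t\otimes g_t)(D)\ge\frac{m^2}2.\tag{4.4}$$

**Proof.** For the first bound, add the inequalities for the scales $\ell,2\ell,4\ell$. The integral is at most $\sum_{\ell'\le\rho}\sqrt{\ell'}+M\rho^{-1/2}$, where the sum runs over scales. Lastly, $J^2$ has measure at least $m^2$, while $J^2\setminus D$ has measure at most

$$\nu_t([\ell,2\rho])\le\sum_{\ell'\le\rho}\ell'=2\rho\le\frac{m^2}2.\qquad∎$$

### 4.2 Localized moments

Fix a smooth even function $\psi\ge0$ with $\psi(u)=u^2$ for $|u|\le3$ and $\psi(u)=0$ for $|u|\ge4$. We choose it first nondecreasing and then nonincreasing on $[0,4]$. This ensures that

$$\psi(u')\ge c\,\psi(u)\qquad\text{for }1\le u'\le u.\tag{4.5}$$

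For a scale $\ell$, define

$$A=\int\psi\Big(\frac y\ell\Big)dg_t(y),\qquad B=\int\psi\Big(\frac u\ell\Big)d\nu_t(u),\qquad P=\int_{y>0}\psi\Big(\frac y\ell\Big)\Big(\frac\ell y\Big)^{1/2}dg_t(y).$$

Since $\psi$ vanishes at $0$ and beyond $4$, we have $A\le2P$.

**Lemma 4.2.** *Under the assumptions of Lemma 4.1, $A'\ge cB-CP$.*

**Proof.** We use (2.2) with $\varphi=\psi(\cdot/\ell)$ and split the integral into three regions.

*The region $y\le\ell$, $z\le2\ell$.* Here $I\subset[0,3\ell]$, where $\varphi$ is convex. So $K_\varphi\ge0$.

*The region $y\le\ell$, $z>2\ell$.* Here $w<0$, and $K_\varphi$ vanishes unless $z\le5\ell$. Moreover,

$$|K_\varphi|\le\frac{C(y/\ell)^2}{\sqrt{y\ell}}=\frac C\ell\Big(\frac y\ell\Big)^{3/2}.$$

By (4.4), this region contributes at least $-C\ell^{-1}MP\,g_t([2\ell,5\ell])\ge-CP$.

*The region $y>\ell$.* We use Lemma 2.1(iii). The terms $\varphi(z)$ and $\mathbf 1_{w>0}\varphi(y)$ vanish unless $\ell<y\le z\le8\ell$. Their total contribution is thus at least

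$$-C\ell^{-1}MA\,g_t([\ell,8\ell])\ge-CA.$$

The term $\varphi(x)$ contributes at least

$$-2A\Big(\int_{y\ge\ell}y^{-1/2}dg_t\Big)^2\ge-CA.$$

Among the positive terms we keep only $\varphi(z-y+x)$, with $x=0$ and with $y<z$ in the support of $\chi$. By (4.2), it contributes at least

$$\frac{2m}{p+1}\iint_{y<z}\psi\Big(\frac{z-y}\ell\Big)\chi(y)\chi(z)\,dg_t(y)dg_t(z)=\frac m{p+1}B.$$

Adding these bounds and using $A\le2P$ proves the lemma. ∎

**Lemma 4.3.** *Under the assumptions of Lemma 4.1, and for $\ell$ small enough in terms of $p,m,M$,*

$$B'\ge c\,\ell^{-1/2}P-CB.$$

**Proof.** Set

$$\phi_{z'}(z)=\chi(z)\,\psi\Big(\frac{z-z'}\ell\Big),\qquad\varphi(z)=\int\phi_{z'}(z)\chi(z')\,dg_t(z').$$

Then $\varphi\ge0$ is supported in $[p-\frac14,p+\frac14]$, and $\int\varphi\,dg_t=B$. The function $\varphi$ depends continuously on $t$ in $C_b^2$. Since $B$ is a symmetric quadratic form in $g_t$, the product rule gives $B'=2\int K_\varphi\,d\mu_t$.

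*The region $y\le2\ell$.* If $z\le\frac12$, then $\varphi=0$ on $I$ and $K_\varphi=0$. If $z>\frac12$, then $w<0$ and $\kappa$ does not depend on $z$. We integrate first in $z$, and claim that

$$\int_{z>1/2}\Delta_r\varphi(z)\,\frac{dg_t(z)}{\sqrt z}\ge c\Big(\frac r\ell\Big)^2,\qquad0\le r\le2\ell.\tag{4.6}$$

The left side is the integral of $z^{-1/2}\chi(z')\Delta_r\phi_{z'}(z)$ against $dg_t(z)dg_t(z')$. Only pairs with $|z-z'|\le6\ell$ contribute. We bound $\phi_{z'}''$ from below on $[z-r,z+r]$, distinguishing three cases.

- If $(z,z')\in D$, then $\chi=1$ on this interval and at $z'$, and the argument of $\psi$ lies in $[-3,3]$. So $\phi_{z'}''=2\ell^{-2}$.
- If $|z-z'|\le\ell$ but $(z,z')\notin D$, the argument of $\psi$ still lies in $[-3,3]$. Only the terms containing a derivative of $\chi$ can be negative, so $\phi_{z'}''\ge-C\ell^{-1}$.
- If $\ell<|z-z'|\le6\ell$, then $\phi_{z'}''\ge-C\ell^{-2}(\chi(z)+\ell)$, because $\chi$ is Lipschitz.

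Hence the left side of (4.6) is at least

$$\Big(\frac r\ell\Big)^2\Big[\frac{2}{\sqrt{p+1}}\,(g_t\otimes g_t)(D)-C\nu_t([\ell,6\ell])-CM^2\ell\Big].$$

By (4.4), the bracket is at least $c-C\ell$. This proves (4.6) for small $\ell$.

Apply (4.6) with $r=y-x$. Every pair $(x,y)$ gives a nonnegative contribution, and we keep those with $x=0$. By (4.2), the region contributes at least

$$c\int_{0<y\le2\ell}\psi(y/\ell)\,y^{-1/2}dg_t(y).\tag{4.7}$$

*The region $y>2\ell$.* We use Lemma 2.1(iii). The term $\varphi(z)$ vanishes unless $z\ge\frac34$, so it contributes at least

$$-CMB\int_{y\ge\ell}y^{-1/2}dg_t\ge-CB.$$

The terms $\varphi(x)$ and $\varphi(y)$ vanish unless $z\ge y\ge\frac34$, so they contribute at least $-CM^2B$.

In the positive terms, we keep $x=0$, $2\ell<y\le4\ell$ and $(z,z')\in D$. Then $\chi(z\pm y)=\chi(z')=1$. One of the two numbers $|z\pm y-z'|$ equals $y-|z-z'|$, which lies in $[\ell,y]$. By (4.5),

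$$\phi_{z'}(z+y)+\phi_{z'}(z-y)\ge c\,\psi(y/\ell).$$

By (4.2) and (4.4), the positive terms therefore contribute at least

$$c\int_{2\ell<y\le4\ell}\psi(y/\ell)\,y^{-1/2}dg_t(y).\tag{4.8}$$

The sum of (4.7) and (4.8) is at least $c\,\ell^{-1/2}P$. ∎

### 4.3 Passage to larger scales

**Lemma 4.4.** *There are constants $\ell_*,C_*>0$ with the following property. Put $\tau(\ell)=C_*\ell^{1/4}|\log\ell|$. Suppose that $\ell\le\ell_*$ is a scale, that $\ell/2$ is excited at time $t_0$, and that $t_0+\tau(\ell)\le T_0$. Then some scale in $[\ell,\rho]$ is excited at some time in $[t_0,t_0+\tau(\ell)]$.*

**Proof.** Suppose not. Then Lemmas 4.2 and 4.3 apply throughout this time interval. For $L=\ell^{-1/4}A+B$ and $\ell_*$ small, they give

$$L'\ge(c\,\ell^{-1/4}-C)B+(c\,\ell^{-1/2}-C\ell^{-1/4})P\ge c\,\ell^{-1/4}L.\tag{4.9}$$

Since $\psi\ge\frac14$ on $[\frac12,1]$ and $\ell/2$ is excited at time $t_0$, we have $L(t_0)\ge\ell/8$. On the other hand, the mass bound gives $L\le C\ell^{-1/4}$ at all times. Hence

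$$\ell^{-cC_*}=\exp\big(c\,\ell^{-1/4}\tau(\ell)\big)\le C\ell^{-5/4}.$$

This is false if $C_*$ is large enough. ∎

**Proof of Proposition 4.1.** Let

$$T(\ell)=\sum_{\ell'\le\ell}\tau(\ell')\le C\ell^{1/4}|\log\ell|,$$

where the sum runs over scales. We claim that for every scale $\ell$ with $\lambda\le\ell\le\ell_*$ and $T(\ell)\le T_0$, some scale in $[\ell,\rho]$ is excited at some time in $[0,T(\ell)]$.

For $\ell=\lambda$, this is the hypothesis. Assume the claim for $\ell/2$. If the scale it provides is at least $\ell$, there is nothing to prove. Otherwise that scale is $\ell/2$, and Lemma 4.4 applies. The claim follows by induction.

Given $t\le t_*$, choose the scale $\ell$ with $\frac12t^{13/3}<\ell\le t^{13/3}$. If $t_*$ is small, then $\ell\le\ell_*$ and

$$T(\ell)\le Ct^{13/12}|\log t|\le t\le T_0.$$

If $t\ge(2\lambda)^{3/13}$, then also $\ell\ge\lambda$. The claim and (4.3) give a time $t'\le t$ with $\Sigma(t')\ge c\,\ell^3$. By Lemma 2.3, $\Sigma(t)\ge c\,\ell^3\ge c\,t^{13}$. ∎

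## 5 Proof of Theorem 1.1

### 5.1 Case 1: uniqueness

If $g_{in}(\{0\})=0$, apply Proposition 3.1 with $\Gamma=\{1,2,\dots\}$. If $g_{in}$ is a multiple of $\delta_0$, the constant curve is a solution, and parts (i) and (ii) of Lemma 2.2 exclude any other.

### 5.2 Case 2: non-uniqueness

Now $g_{in}$ has an atom at $0$ and an atom at some integer $p\ge1$.

**Step 1: A solution on the lattice.** Translate $g_{in}$ to the right by $\eta\in(0,1)$. By Proposition 3.1, the translated datum has a unique weak solution, carried by $\eta+\mathbb N_0$. For this solution, $\Sigma(t)=\sigma(\eta)\int dg_{in}$. By Lemma 2.2(iii), a subsequence converges as $\eta\to0$ to a weak solution $g^\infty$ with datum $g_{in}$. It satisfies $\Sigma\equiv0$, so it is carried by $\mathbb N_0$.

**Step 2: A solution that leaves at once.** For each scale $\lambda$, take any weak solution with datum

$$g_{in}+\lambda\delta_\lambda.$$

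These data satisfy (4.1) with $p,m,M$ independent of $\lambda$, and they converge to $g_{in}$. A subsequence of the solutions converges to a weak solution $g^0$ with datum $g_{in}$. By Proposition 4.1, the limit satisfies $\Sigma(t)\ge c\,t^{13}$ for all $0<t\le t_*$. By Lemma 2.3, $\Sigma(t)>0$ for all $t>0$.

**Step 3: Solutions that leave at time $s$.** Let $0<s<\infty$. The measure $g^\infty_s$ is carried by $\mathbb N_0$ and has a condensate, by Lemma 2.2(ii). Its energy is that of $g_{in}$, hence nonzero, so it has an atom at a positive integer. Step 2 therefore applies to the datum $g^\infty_s$. Define $g^s$ to be $g^\infty$ on $[0,s]$, followed by the solution given by Step 2. This is a weak solution with the required properties.

Mass and energy are conserved by Lemma 2.2(i). The proof of Theorem 1.1 is complete. ∎

### 5.3 Proof of Corollary 1.1

Every finite nonnegative measure is a narrow limit of measures on $h\mathbb N_0$ as $h\to0$. Adding $h(\delta_0+\delta_h)$ gives data covered by Theorem 1.1(ii). This proves density.

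For (a), fix $t>0$. The translated data of Step 1 converge to $g_{in}$, and their unique solutions satisfy $\Sigma(t)\to0$. The data of Step 2 also converge to $g_{in}$. By Proposition 4.1 and Lemma 2.3, *all* their weak solutions satisfy $\Sigma(t)\ge c(t)>0$ once $\lambda$ is small. Since $\sigma$ is bounded and continuous, no selection is continuous at $g_{in}$.

For (b), let $\mathcal C$ be the closure of the set of weak solutions with data in $C_c^\infty((0,\infty))$, for narrow convergence locally uniformly in time. By Lemma 2.2(iii), every datum has a weak solution in $\mathcal C$. The solutions in Step 1 are unique, so they belong to $\mathcal C$. Those in Step 2 can be chosen in $\mathcal C$. Since $\mathcal C$ is closed, it contains $g^\infty$ and $g^0$. ∎

## 6 Proof of Theorems 1.2 and 1.3

### 6.1 The Boltzmann–Nordheim equation

Constants may now also depend on the energy of $g_{in}$, but not on $\varepsilon$. Since $\Phi/\sqrt{\omega_1\omega_2}\le\max\{\omega_1,\omega_2\}^{-1/2}$, we have

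$$\int_0^{\omega_1+\omega_2}\frac{\Phi}{\sqrt{\omega_1\omega_2}}\,d\omega_3\le2\max\{\omega_1,\omega_2\}^{1/2}.$$

The conservation laws then give

$$|\mathcal R[\varphi]|\le C\|\varphi\|_\infty.\tag{6.1}$$

They also show that, if $\varphi\ge0$ is supported in $[0,p+1]$, the negative terms in $\mathcal R[\varphi]$ are bounded by $C\int\varphi\,dg_t$.

By (6.1) and Lemma 2.1, the family $g^{(\varepsilon)}$ is equicontinuous in time. It is tight because its energy is bounded. So subsequences converge, and by (6.1) the limits solve (1.2).

We now go through Section 4 for $g^{(\varepsilon)}$. The proofs of (4.2) and Lemma 2.3 acquire an error bounded by $C\varepsilon$ in the time derivatives. Thus (4.2) holds with a smaller $T_0$, and $\Sigma'\ge-C\Sigma-C\varepsilon$. In Lemmas 4.2 and 4.3, the new negative terms are bounded by $C\varepsilon A$ and $C\varepsilon B$. Both lemmas therefore remain true, and so does Lemma 4.4.

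There is also a new positive term in $A'$. Keeping $\omega_1,\omega_2\in J$ and $\omega_3\in[\ell,2\ell]$ in (1.3) gives at least $c\,\varepsilon\ell^{3/2}$.

Let $\varepsilon$ be small, and let $\lambda$ be the scale with $\varepsilon/2<\lambda\le\varepsilon$. As long as no scale in $[\lambda,\rho]$ is excited, (4.9) with $\ell=\lambda$ improves to

$$L'\ge c\,\lambda^{-1/4}L+c\,\lambda^{5/2}.$$

Integrating from time zero gives $L(t)\ge c\,\lambda^{11/4}\big(e^{c\lambda^{-1/4}t}-1\big)$. But $L\le C\lambda^{-1/4}$. After enlarging $C_*$, we conclude that some scale in $[\lambda,\rho]$ is excited by time $\tau(\lambda)$.

This starts the induction in the proof of Proposition 4.1, which now yields

$$\Sigma(t)\ge c\,t^{13}-C\varepsilon,\qquad C\varepsilon^{3/13}\le t\le t_*.$$

Letting $\varepsilon\to0$ and applying Lemma 2.3 to the limit proves Theorem 1.2. ∎

### 6.2 The quadratic equation

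Equation (1.4) is (2.2) with $\mu_t$ replaced by

$$\kappa\,\mathbf 1_{y\le z}\,\delta_0(dx)\,dg_t(y)dg_t(z),$$

where now $\kappa=1$ for $y<z$ and $\kappa=\frac12$ for $y=z$. Lemmas 2.2 and 2.3 and inequality (2.3) rest on pointwise bounds for $K_\varphi$, so they hold with different constants.

In Section 4, the condensate was used only to bound from below the mass of $\{x=0\}$ in the first factor of $\mu_t$. That mass is now one. The estimates of the negative terms are unchanged, except that the integral in $x$ is trivial and the terms with $w>0$ are absent. So Proposition 4.1 holds for (1.4) without any hypothesis on $g_0(\{0\})$.

It remains to construct the solutions. On the lattice $\lambda\mathbb N_0$, pairs with $y=0$ do not contribute, and the other pairs have $(yz)^{-1/2}\le\lambda^{-1}$. Hence (1.4) is an ordinary differential equation on $\ell^1(\lambda\mathbb N_0)$, with a bounded quadratic vector field and loss rates at most $CM/\lambda$. As in Proposition 3.1, it has a global nonnegative solution.

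The choice $\lambda=1$ gives $g^\infty$. For every scale $\lambda$, the datum $g_{in}+\lambda\delta_\lambda$ is carried by $\lambda\mathbb N_0$ and so has a solution. Steps 2 and 3 of Section 5.2 now apply, and prove Theorem 1.3. ∎
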